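\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cf}{\textup{C(4)}}
\newcommand{\tf}{\textup{T(4)}}
\newcommand{\cftf}{\textup{C(4)-T(4)}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Short Proofs of Two Theorems on Quadric Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Hoda proved that finite groups acting on locally finite quadric
  complexes have invariant bicliques and that finitely presented
  C(4)-T(4) groups are quadric.  We give short proofs of both
  theorems, starting from the definitions.  The invariant biclique is
  found at a vertex of least total displacement, with no dismantling.
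  The second theorem is reduced to a local verification, with no disc
  diagrams.
\end{abstract}

\maketitle

Two of the first things asked of a theory of combinatorial nonpositive
curvature are a fixed point theorem for finite groups and a supply of
examples.  For systolic complexes the fixed point theorem is due to
Chepoi and Osajda \cite{CO} and rests on the existence of invariant
cliques in dismantlable graphs \cite{Polat, HOP}.  Hoda \cite{Hoda}
introduced quadric complexes as a counterpart of systolic complexes
built from squares, and met both demands with the two theorems below.
The purpose of this paper is to simplify their proofs.

\begin{mainthm}[Theorem~\ref{thm:ibt}, Invariant Biclique Theorem]
  \label{thm:A}
  Every action of a finite group on a locally finite quadric complex
  with more than one vertex leaves some biclique invariant.
\end{mainthm}

Hoda's proof uses dual curves to identify the $1$-skeleta of quadric
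complexes with the hereditary modular graphs of Bandelt
\cite{Bandelt}.  It then dismantles the finite ones by breadth-first
search, makes the dismantling equivariant as in \cite{HOP}, and reaches
infinite complexes through the tower theorem of Hanlon and
Mart\'inez-Pedroza \cite{HMP}.  A second proof can be assembled from
the theory of Helly graphs.  Starting from the same identification,
one proves a Helly property for half-balls \cite{BDS}, passes to a
Helly graph on one side of the bipartition \cite[Lemma~1]{Ducoffe} and
applies the fixed point theorem for Helly graphs
\cite[Theorem~7.5]{Haettel}.

Our proof needs none of these steps.  We choose a vertex $x$
minimizing
\[ \sum_{g \in G} \max\bigl(|x,gx|,\,2\bigr) \]
and show, by applying one inequality twice, that its orbit has
diameter at most $2$.  The geometry behind the inequality is known in
metric graph theory \cite{Bandelt, BDS}.  We derive it directly from
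the fact that a minimal disc diagram has four corners.  A short
supplement (Corollary~\ref{cor:general}) removes the hypothesis of
local finiteness.

\begin{mainthm}[Corollary~\ref{cor:pres}]
  \label{thm:B}
  Every group with a finite \cftf{} presentation has a proper
  cocompact action on a quadric complex.
\end{mainthm}

Hoda obtains this complex by filling every $4$-cycle in the incidence
graph of the $0$-cells and $2$-cells of a simply connected \cftf{}
complex.  To see that the result is quadric he needs a Greendlinger
lemma and four global facts: the $2$-cells embed, they have connected
intersections, and they satisfy the Helly and strong Helly properties.
Duda and Gui \cite{DG} follow the same strategy for graphical
complexes, and a related theorem for Helly graphs appears in
\cite{CCGHO}.  We keep Hoda's incidence graph but fill only the
$4$-cycles that come from a path shared by two $2$-cells.  The axioms
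of a quadric complex can then be checked around a single $2$-cell,
using \cf{}, and around a single $0$-cell, using \tf{}.  None of the
global facts is needed.

\subsection{Structure of the Text}

Section~\ref{sec:quadric} counts corners of disc diagrams and draws two
conclusions about common neighbours.  Theorem~\ref{thm:A} is deduced
from these in Section~\ref{sec:ibt}.  Theorem~\ref{thm:B} is proved in
Section~\ref{sec:cftf}, which does not depend on
Section~\ref{sec:ibt}.  Beyond elementary topology, the only result
that we use without proof is van Kampen's lemma.

\subsection{Basic Definitions}

A \emph{cycle} is a closed edge path.  A path \emph{backtracks} at a
vertex if it leaves that vertex by reversing the edge on which it
arrived.  It is \emph{immersed} if it never backtracks; for a cycle
this is also required at the base point.  A cycle \emph{bounds} a
square if it is the attaching map of that square, up to base point and
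orientation.  A \emph{diagonal} of a $6$-cycle is an edge joining two
of its opposite vertices.  A \emph{biclique} is a complete bipartite
subgraph both of whose parts are nonempty.

A \emph{disc diagram} in a $2$-complex $X$ is a finite contractible
planar $2$-complex $D$ with a map to $X$.  Its \emph{boundary path} is
the cycle running around the outer face, or the image of this cycle in
$X$.  Vertices off the boundary path are \emph{internal}.  The
\emph{area} of a cycle in $X$ is the least number of $2$-cells in a
disc diagram having it as boundary path, and a diagram attaining this
number is \emph{minimal}.

Van Kampen's lemma \cite[Section~V.1]{LS} says that a cycle has area at
most $n$ if and only if it is homotopic in $X^1$ to a product of at
most $n$ conjugates of boundaries of $2$-cells.  Thus nullhomotopic
cycles have disc diagrams and deleting a backtrack does not change
area.  Area is also \emph{subadditive}: if a finite connected planar
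graph maps to $X^1$, then the area of its outer cycle is at most the
sum of the areas of the cycles around its bounded faces.

\subsection{Conventions Followed in the Text}

All complexes, paths and group actions are combinatorial, and so are
maps unless they are called continuous.  We write $|u,v|$ for the
distance between vertices in the $1$-skeleton and $B_n(y)$ for the set
of vertices within distance $n$ of $y$.  The reverse of a path $P$ is
$P^{-1}$.

\section{Quadric Complexes}
\label{sec:quadric}

We begin by putting the definition in terms of paths.
Section~\ref{ssec:corners} finds four corners in a minimal disc
diagram and Section~\ref{ssec:neighbours} uses them to produce common
neighbours.

\begin{defn}
  \label{defn:quadric}
  A square complex is \emph{locally quadric} if the following hold.
  \begin{enumerate}
  \item[(Q1)] The boundary of each square is immersed, and no cycle
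    bounds two different squares.
  \item[(Q2)] If $P$, $Q$, $R$ are paths of length $2$ and both
    $PQ^{-1}$ and $QR^{-1}$ bound squares, then $P=R$ or $PR^{-1}$
    bounds a square.
  \item[(Q3)] Let $e_1,e_2,e_3$ be edges leaving a common vertex and
    suppose that $e_iP_ie_{i+1}^{-1}$ bounds a square for each $i$
    modulo $3$.  If the $6$-cycle $P_1P_2P_3$ is immersed, then some
    diagonal cuts it into two cycles that bound squares.
  \end{enumerate}
  It is \emph{quadric} if it is also connected and simply connected.
\end{defn}

This is Hoda's definition with two of its conditions merged; see
Remark~\ref{rmk:defn}.  Until the end of Section~\ref{sec:ibt}, $X$
denotes a quadric complex.  The parity of the length of a cycle in a
square complex is a homotopy invariant, so every cycle of $X$ has even
length and $X^1$ is bipartite.

\subsection{Corners of Disc Diagrams}
\label{ssec:corners}

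The next two lemmas also appear in \cite{Hoda}.  The second is the
usual curvature count of small cancellation theory \cite{LS, MW}.

\begin{lem}
  \label{lem:valence}
  Internal vertices of a minimal disc diagram $D$ in $X$ have valence
  at least $4$.
\end{lem}
\begin{proof}
  No square of $D$ lies on both sides of an edge.  Otherwise its
  boundary would traverse the edge in both directions and, having
  length $4$ and containing no loop edges, would backtrack, contrary to
  (Q1).  So an internal vertex $v$ of valence $k \le 3$ has $k \ge 2$
  and is surrounded by $k$ distinct squares.  Write their boundaries
  in $X$ as $e_iP_ie_{i+1}^{-1}$, with $i$ taken modulo $k$.  Erasing
  $v$ and its edges merges these squares into one face with boundary
  $W = P_1 \cdots P_k$.  By subadditivity, we contradict minimality
  once we show that $W$ has area less than $k$.

  If $k=2$ this follows from (Q2), and if $k=3$ and $W$ is immersed it
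  follows from (Q3).  In the remaining case, since each $P_i$ is
  immersed, we may assume that $P_1 = ab$ and $P_2 = b^{-1}c$ for
  edges $a$, $b$, $c$.  Applying (Q2) to $e_1a$, $e_2b^{-1}$ and
  $e_3c^{-1}$ shows that $e_1ace_3^{-1}$ has area at most $1$.  Up to
  backtracks, $W$ is conjugate to $(e_1ace_3^{-1})(e_3P_3e_1^{-1})$,
  so it has area at most $2$.
\end{proof}

A \emph{tip} of a disc diagram is a boundary vertex of valence $1$;
the boundary path backtracks there.  A \emph{corner} is a vertex of
valence $2$ that the boundary path visits exactly once.  The two edges
at a corner are consecutive sides of a square.  It follows that
\begin{equation}
  \label{eq:corners}
  \parbox{0.85\textwidth}{if $p,q,r,s$ are consecutive vertices of the
    boundary path and $q$ and $r$ are corners, then $p$ is adjacent to
    $s$.}
\end{equation}
Indeed, the path $p,q,r,s$ runs along three sides of the one square
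containing its middle edge.

\begin{lem}
  \label{lem:four}
  A minimal disc diagram in $X$ with at least one edge and no tips has
  at least four corners.
\end{lem}
\begin{proof}
  Let the diagram have $V$ vertices, $E$ edges and $S$ squares.  Let
  $\delta(v)$ be the valence of $v$ and $m(v)$ the number of visits of
  the boundary path to $v$.  Counting ends and sides of edges gives
  $\sum \delta(v) = 2E$ and $\sum m(v) = 2E-4S$, so
  \[ \sum_v \bigl(4 - \delta(v) - m(v)\bigr) = 4(V-E+S) = 4. \]
  By Lemma~\ref{lem:valence}, an internal vertex contributes at most
  $0$.  A boundary vertex has $\delta(v) \ge 2$ and $m(v) \ge 1$, so it
  contributes $1$ if it is a corner and at most $0$ otherwise.
\end{proof}

\begin{cor}
  \label{cor:short}
  The graph $X^1$ is simplicial and each of its immersed $6$-cycles
  has a diagonal.
\end{cor}
\begin{proof}
  A minimal diagram for an immersed cycle has no tips and hence has at
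  least four corners.  This is impossible for a $2$-cycle.  For a
  $6$-cycle, two of the corners are consecutive and \eqref{eq:corners}
  gives a diagonal.
\end{proof}

\begin{rmk}
  \label{rmk:defn}
  In \cite[Definition~1.1]{Hoda} the conditions are that squares have
  immersed boundaries, that two maps of a square into the complex
  which agree on three sides are equal, that (Q2) holds when $PR^{-1}$
  is immersed, and (Q3).  If $PR^{-1}$ is not immersed then $P$ and
  $R$ share their first or last edge, and Hoda's second condition
  gives $P=R$.  So his conditions imply ours.  Conversely, by (Q1) and
  (Q2), two maps of a square that agree on three sides have the same
  boundary path and map onto the same square.  In a quadric complex
  this boundary is embedded, by Corollary~\ref{cor:short}, so the maps
  are equal.  The two definitions therefore give the same quadric
  complexes.
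\end{rmk}

\subsection{Common Neighbours}
\label{ssec:neighbours}

The first lemma below is the \emph{quadrangle condition} of metric
graph theory \cite{BC}.  The device of pushing a geodesic across a
corner is also used in \cite{Hoda}.  The second lemma is proved by the
induction familiar from Gilmore's criterion for hypergraphs \cite{BD}.

\begin{lem}
  \label{lem:quadrangle}
  Let $|x,y| = n$ and let $a$ and $b$ be distinct neighbours of $x$ at
  distance $n-1$ from $y$.  Then $a$ and $b$ have a common neighbour
  at distance $n-2$ from $y$.
\end{lem}
\begin{proof}
  Consider the cycles with vertex sequence
  \[ x,\ a = a_1,\ a_2,\ \ldots,\ a_m = b_m,\ \ldots,\ b_2,\ b_1 = b,\ x \]
  for some $m \ge 2$, where $|a_i,y| = |b_i,y| = n-i$.  Geodesics from
  $a$ and $b$ to $y$ provide one.  Among all disc diagrams for all
  such cycles, let $D$ have the fewest edges.  For a fixed boundary
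  path the number of edges grows with the number of squares, so $D$ is
  minimal.

  The cycle can backtrack only at $a_m$.  A tip there could be deleted
  to give a smaller diagram of the same kind, so $D$ has no tips.
  Suppose $D$ has a corner at $a_i$ with $1<i<m$.  Deleting this
  corner, with its two edges and its square, replaces $a_i$ by a
  common neighbour of $a_{i-1}$ and $a_{i+1}$.  Any such vertex is at
  distance $n-i$ from $y$, so we again obtain a smaller diagram of the
  same kind.  The same applies to $b_i$.

  By Lemma~\ref{lem:four}, the four remaining positions $x$, $a$, $b$
  and $a_m$ are all corners.  Applying \eqref{eq:corners} to
  $b,x,a,a_2$ shows that $b$ is adjacent to $a_2$.
\end{proof}

\begin{lem}
  \label{lem:common}
  Let $A$ and $B$ be sets of vertices of $X$, with $A$ finite and
  nonempty.  If any two vertices of $A$, equal or not, have a common
  neighbour in $B$, then some vertex of $B$ is adjacent to all of $A$.
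\end{lem}
\begin{proof}
  We induct on the size of $A$ and may assume that $A$ contains
  distinct vertices $a_1,a_2,a_3$.  Choose $b_i \in B$ adjacent to all
  of $A \setminus \{a_i\}$.  If no $b_i$ is adjacent to $a_i$, then the
  $b_i$ are distinct and $a_1,b_3,a_2,b_1,a_3,b_2$ form an immersed
  $6$-cycle with no diagonal.  This contradicts
  Corollary~\ref{cor:short}.
\end{proof}

\section{The Invariant Biclique Property}
\label{sec:ibt}

Section~\ref{ssec:step} moves a vertex on the boundary of a ball two
steps toward the centre without moving it away from the rest of the
ball.  Section~\ref{ssec:displacement} applies this move to an orbit
and proves Theorem~\ref{thm:A}.  Section~\ref{ssec:general} is a
supplement on complexes that are not locally finite.  Throughout, we
set
\[ d(u,v) = \max\bigl(|u,v|,\,2\bigr). \]

\subsection{Moving Toward the Centre of a Ball}
\label{ssec:step}

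The following lemma combines two properties of hereditary modular
graphs that go back to Bandelt \cite[Theorem~2]{Bandelt}: balls are
isometric subgraphs, and their outermost vertices are dominated.

\begin{lem}
  \label{lem:step}
  Suppose that $X$ is locally finite and $|x,y| = n \ge 2$.  Then
  there is a vertex $x'$ with $|x',y| = n-2$ such that
  \begin{equation}
    \label{eq:step}
    d(x',z) \le d(x,z) \quad \text{for all } z \in B_n(y).
  \end{equation}
\end{lem}
\begin{proof}
  Let $A$ be the set of neighbours of $x$ at distance $n-1$ from $y$.
  By Lemmas~\ref{lem:quadrangle} and~\ref{lem:common}, some vertex
  $x'$ at distance $n-2$ from $y$ is adjacent to all of $A$.  For
  $z=x$ both sides of \eqref{eq:step} equal $2$.

  For any other $z \in B_n(y)$, choose a geodesic
  $x = z_0, z_1, \ldots, z_k = z$ minimizing $\sum_i |z_i,y|$.  The
  sequence $|z_i,y|$ changes by $\pm 1$ at each step.  A rise is never
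  followed by a fall, since Lemma~\ref{lem:quadrangle} would let us
  replace the vertex between them by one closer to $y$.  The sequence
  starts at $n$ and ends no higher, so it must begin with a fall.
  Hence $z_1 \in A$ and $|x',z| \le 1 + |z_1,z| = |x,z|$.
\end{proof}

\subsection{Vertices of Least Displacement}
\label{ssec:displacement}

\begin{thm}[Invariant Biclique Theorem]
  \label{thm:ibt}
  If a finite group $G$ acts on a locally finite quadric complex $X$
  with more than one vertex, then $X$ contains a $G$-invariant
  biclique.
\end{thm}
\begin{proof}
  Choose a vertex $x$ minimizing the positive integer
  $\sum_{g \in G} d(x,gx)$.  Suppose that the orbit $Gx$ has diameter
  $n \ge 3$.  Pick $y \in Gx$ with $|x,y| = n$ and take $x'$ as in
  Lemma~\ref{lem:step}.  Then $Gx \subset B_n(y)$.  Also
  $Gx' \subset B_n(y)$, because
  \[ d(gx',y) = d(x',g^{-1}y) \le d(x,g^{-1}y) \le n. \]
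  So for every $g \in G$ we may apply \eqref{eq:step} twice to get
  \[ d(x',gx') \le d(x,gx') = d(x',g^{-1}x) \le d(x,g^{-1}x)
     = d(x,gx). \]
  When $g^{-1}x = y$ the second inequality is strict, as
  $\max(n-2,2) < n$.  Summing over $G$ contradicts the choice of $x$.
  Thus $Gx$ has diameter at most $2$.

  If $Gx$ meets both sides of the bipartition of $X^1$, then any two
  of its vertices on different sides are adjacent, and $Gx$ spans an
  invariant biclique.  Otherwise any two vertices of $Gx$ have a
  common neighbour, so Lemma~\ref{lem:common} gives a vertex $b$
  adjacent to all of $Gx$.  Every translate of $b$ has the same
  property, and $Gx \cup Gb$ spans an invariant biclique.
\end{proof}

\subsection{Removing Local Finiteness}
\label{ssec:general}

One covering space suffices to extend the theorem to all quadric
complexes.  The argument is a single stage of the tower construction
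of \cite{HMP}.

\begin{cor}
  \label{cor:general}
  Theorem~\ref{thm:ibt} holds without local finiteness.
\end{cor}
\begin{proof}
  Take a finite connected $G$-invariant subgraph $K$ of $X$ containing
  an edge, and disc diagrams for finitely many cycles generating
  $\pi_1K$.  Let $Z$ be the full subcomplex spanned by $K$ and all
  translates of the images of these diagrams.  It is connected and
  invariant, and it is finite by Corollary~\ref{cor:short} and (Q1).
  Its squares have embedded boundaries, and conditions (Q1)--(Q3) pass
  to $Z$ and to its universal cover $\widetilde Z$.  So $\widetilde Z$
  is a locally finite quadric complex.

  The inclusion of $K$ in $Z$ is trivial on $\pi_1$, so it lifts to
  $\iota \colon K \to \widetilde Z$.  Each $g \in G$ has a unique lift
  $\tilde g$ to $\widetilde Z$ with $\tilde g \iota = \iota g$, and
  uniqueness makes $g \mapsto \tilde g$ an action.  An invariant
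  biclique of $\widetilde Z$ projects to an invariant biclique of $X$.
\end{proof}

\section{C(4)-T(4) Groups}
\label{sec:cftf}

Section~\ref{ssec:parallel} states the small cancellation conditions
and extracts the one consequence of \cf{} that we need.
Section~\ref{ssec:ribbons} builds a variant of Hoda's quadrization and
checks Definition~\ref{defn:quadric} for it.

\subsection{Parallel Paths and Pieces}
\label{ssec:parallel}

Let $Y$ be a connected $2$-complex whose $2$-cells are attached by
immersions.  Let $C$ be the disjoint union of one cycle graph for each
$2$-cell, namely the domain of its attaching map, and one segment of
length $1$ for each $1$-cell that lies on no $2$-cell.  The natural map
$C \to Y^1$ is an immersion, and every $1$-cell of $Y$ lifts to $C$.

Call two paths in $C$ \emph{parallel} if they project to the same path
of $Y$.  Parallel paths backtrack at the same times, and they are
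equal if they have the same initial or the same terminal vertex.  A
nontrivial immersed path $\alpha$ in a component $F$ of $C$ is a
\emph{piece} if it is parallel to a path $\alpha'$, in a component
$F'$, such that no isomorphism $F \to F'$ over $Y$ takes $\alpha$ to
$\alpha'$.  The complex $Y$ is \cftf{} if it satisfies the following
conditions.
\begin{enumerate}
\item[\cf{}] No cycle component of $C$ is covered by three or fewer
  pieces.
\item[\tf{}] No link of a $0$-cell of $Y$ contains an embedded
  $3$-cycle.
\end{enumerate}
These are the standard conditions \cite{LS, MW}, which \cite{Hoda}
expresses through diagrams called daisies and jasmines.  A
presentation is \cftf{} if its presentation complex is.  Both
conditions pass to covering spaces, since links are unchanged and
pieces project to pieces.  Note that different $2$-cells may have the
same boundary, so relators that are proper powers are allowed.

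\begin{lem}
  \label{lem:unwind}
  Suppose $Y$ is \cf{}.  Let $\alpha_1 \cdots \alpha_k$, with
  $k \le 3$, be a closed path in a component $F$ of $C$, and let
  $\alpha_i'$ be parallel to $\alpha_i$.  Without moving any
  endpoints, we can replace each pair $\alpha_i,\alpha_i'$ by a
  parallel pair of immersed paths so that $\alpha_1 \cdots \alpha_k$
  is nullhomotopic in $F$.
\end{lem}
\begin{proof}
  Delete the backtracks from each pair.  If $\alpha_1 \cdots \alpha_k$
  is essential then it covers $F$, so some nontrivial $\alpha_j$ is
  not a piece.  Hence $\alpha_j' = \phi(\alpha_j)$ for an isomorphism
  $\phi$ of components over $Y$.  Replace $\alpha_j$ by the immersed
  path $\beta$ with the same endpoints that makes the product
  nullhomotopic, and replace $\alpha_j'$ by $\phi(\beta)$.
\end{proof}

\subsection{The Ribbon Complex}
\label{ssec:ribbons}

Let $\Gamma$ be the bipartite graph whose vertices are the $0$-cells
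of $Y$ and the components of $C$, and whose edges are the vertices of
$C$.  The edge $c$ joins the image of $c$ in $Y$ to the component
containing $c$.  For a path $\alpha$ in $C$ from $c$ to $d$, let
$\br{\alpha}$ be the path of length $2$ in $\Gamma$ that enters the
component of $\alpha$ along $c$ and leaves it along $d$.

\begin{defn}
  A \emph{ribbon} is a $4$-cycle of $\Gamma$ which, up to base point
  and orientation, has the form $\br{\alpha}\br{\alpha'}^{-1}$ for
  parallel paths $\alpha$ and $\alpha'$.  The \emph{ribbon complex}
  $R_Y$ is obtained from $\Gamma$ by attaching one square along each
  immersed ribbon.
\end{defn}

From now on $Y$ is \cftf{}.  Then
\begin{equation}
  \label{eq:opposite}
  \text{a ribbon that backtracks at a vertex also backtracks at the
    opposite one.}
\end{equation}
To see this, let $\alpha$ run from $c$ to $d$ and let the parallel path
$\alpha'$ run from $c'$ to $d'$, so that the ribbon has edges
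$c,d,d',c'$.  We have already noted that $c=c'$ if and only if $d=d'$.
If $c=d$, then Lemma~\ref{lem:unwind} with $k=1$ lets us take both
paths to be trivial, so $c'=d'$; the converse is symmetric.

It follows from \eqref{eq:opposite} that every ribbon is nullhomotopic
in $R_Y$, and that a ribbon containing an immersed path of length $3$
bounds a square.

\begin{lem}
  \label{lem:sc}
  If $Y$ is simply connected, then $R_Y$ is connected and simply
  connected.
\end{lem}
\begin{proof}
  Define a continuous map $\psi \colon Y^1 \to R_Y$ that fixes the
  $0$-cells and sends each $1$-cell to $\br{\varepsilon}$, where
  $\varepsilon$ is a lift of the $1$-cell to $C$.  Ribbons are
  nullhomotopic, so the choice of lift is irrelevant up to homotopy.
  Since $\br{\alpha}\br{\beta}$ and $\br{\alpha\beta}$ differ by a
  backtrack, $\psi$ sends the projection of any path $\alpha$ of $C$
  to a path homotopic to $\br{\alpha}$ relative to its endpoints.  If
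  $\alpha$ is closed then $\br{\alpha}$ is a backtrack, so $\psi$
  extends continuously over the $2$-cells of $Y$.  Every path of
  $\Gamma$ between $0$-cells is a concatenation of paths
  $\br{\alpha}$, so the extension is surjective on $\pi_1$.  Finally,
  every component of $C$ is adjacent in $\Gamma$ to a $0$-cell, so
  $R_Y$ is connected.
\end{proof}

\begin{lem}
  \label{lem:local}
  The complex $R_Y$ is locally quadric.
\end{lem}
\begin{proof}
  Condition (Q1) holds by construction.

  For (Q2), it is enough to show that $PR^{-1}$ is a ribbon.  Indeed,
  $P$ and $R$ are immersed, so by \eqref{eq:opposite} this ribbon is
  either immersed or backtracks at both ends of $P$, in which case
  $P=R$.  If the midpoint of $Q$ is a $0$-cell, then the two squares
  come from two pairs of parallel paths, the second starting where the
  first ends.  Concatenating them exhibits $PR^{-1}$ as a ribbon.  If
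  the midpoint of $Q$ is a component of $C$, write
  \[ P = \br{\alpha_1'}, \qquad
     Q = \br{\alpha_1} = \br{\alpha_2}^{-1}, \qquad
     R = \br{\alpha_2'}^{-1} \]
  with $\alpha_i'$ parallel to $\alpha_i$.  By Lemma~\ref{lem:unwind}
  we may assume that $\alpha_2 = \alpha_1^{-1}$.  Then $\alpha_1'$ is
  parallel to $(\alpha_2')^{-1}$, as required.

  For (Q3), it is enough to find a diagonal cutting the immersed
  $6$-cycle into two ribbons, since each of them will contain an
  immersed path of length $3$.  The three edges at the central vertex
  are vertices $c_1,c_2,c_3$ of $C$.

  \smallskip\noindent\emph{Case I: The central vertex is a component
    $F$ of $C$.}
  The $6$-cycle is $\br{\alpha_1'}\br{\alpha_2'}\br{\alpha_3'}$, where
  $\alpha_i'$ is parallel to a path $\alpha_i$ in $F$ from $c_i$ to
  $c_{i+1}$.  By Lemma~\ref{lem:unwind}, we may assume that the
  $\alpha_i$ are immersed and that $\alpha_1\alpha_2\alpha_3$ lifts to
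  a closed path in the universal cover of $F$.  This cover is a line
  or a segment, so one of the three lifted vertices lies between the
  other two.  After a cyclic change of indices,
  $\alpha_3^{-1} = \alpha_1\alpha_2$.  Hence
  $(\alpha_3')^{-1} = \beta_1\beta_2$ with $\beta_i$ parallel to
  $\alpha_i$, and so to $\alpha_i'$.  The terminal vertex of $\beta_1$,
  viewed as an edge of $\Gamma$, cuts the $6$-cycle into the ribbons
  $\br{\alpha_1'}\br{\beta_1}^{-1}$ and
  $\br{\alpha_2'}\br{\beta_2}^{-1}$.

  \smallskip\noindent\emph{Case II: The central vertex is a $0$-cell
    $v$ of $Y$.}
  For $i \ne j$, the square between $c_i$ and $c_j$ comes from
  nontrivial immersed parallel paths $\alpha_{ij}$ and $\alpha_{ji}$,
  where $\alpha_{ij}$ runs from $c_i$ to a vertex $d_{ij}$ of $C$.
  The edges of the $6$-cycle are, in order,
  \[ d_{12},\ d_{21},\ d_{23},\ d_{32},\ d_{31},\ d_{13}. \]
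  If the three pairs projected to paths leaving $v$ along three
  different oriented $1$-cells, then $c_1,c_2,c_3$ would give an
  embedded $3$-cycle in the link of $v$, contrary to \tf{}.  So, after
  permuting indices, $\alpha_{12}$ and $\alpha_{13}$ begin with the
  same oriented edge and $\alpha_{12}$ is no longer than
  $\alpha_{13}$.  Vertices of $C$ have valence at most $2$, so
  $\alpha_{12}$ is an initial segment of $\alpha_{13}$.  Let $\beta$
  be the initial segment of $\alpha_{31}$ of the same length and let
  $f$ be its terminal vertex.  Then $\beta$ is parallel to both
  $\alpha_{12}$ and $\alpha_{21}$.  Therefore
  $\alpha_{12}^{-1}\alpha_{13}$ is parallel to $\beta^{-1}\alpha_{31}$
  and $\alpha_{21}^{-1}\alpha_{23}$ is parallel to
  $\beta^{-1}\alpha_{32}$.  The corresponding ribbons have edges
  $d_{12},d_{13},d_{31},f$ and $d_{21},d_{23},d_{32},f$, so $f$ is the
  required diagonal.
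\end{proof}

\begin{thm}
  \label{thm:cftf}
  If $Y$ is a simply connected \cftf{} complex, then $R_Y$ is quadric.
  A proper cocompact action of a group $G$ on $Y$ induces a proper
  cocompact action on $R_Y$.
\end{thm}
\begin{proof}
  The first statement is Lemmas~\ref{lem:sc} and~\ref{lem:local}.  The
  group acts on $\Gamma$ preserving ribbons, so it acts on $R_Y$.  As
  the action on $Y$ is proper and cocompact, $Y$ is locally finite,
  and hence so are $\Gamma$ and $R_Y$.  The vertices of $R_Y$
  correspond to cells of $Y$, so they have finite stabilizers and fall
  into finitely many orbits.  The action on $R_Y$ is therefore proper
  and cocompact.
\end{proof}

\begin{cor}
  \label{cor:pres}
  Every group with a finite \cftf{} presentation has a proper
  cocompact action on a quadric complex.
\end{cor}
\begin{proof}
  Apply Theorem~\ref{thm:cftf} to the universal cover of the
  presentation complex.
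\end{proof}

\end{document}
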